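\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\DeclareMathOperator{\Max}{Max}

\begin{document}

\begin{center}
{\bf\Large Clifford class semigroups of arbitrary integral domains}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

{\bf Abstract.} Kabbaj and Mimouni proved that a Pr\"ufer $v$-multiplication domain (PVMD) has Clifford $t$-class semigroup if and only if it has finite $t$-character. On a PVMD the $t$- and $w$-operations agree. We determine all integral domains whose $w$-class semigroup is Clifford, and all those whose ordinary class semigroup is Clifford. In particular, the local-global principle left open by Gabelli and Picozza holds. For the $t$-operation, we prove that a UMT-domain is Clifford $t$-regular if and only if it has finite $t$-character and is $t$-locally Clifford $t$-regular. Without the UMT hypothesis both implications fail, even for integrally closed domains.

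\section{\bf Introduction}

Let $R$ be an integral domain and let $*$ be the trivial operation $d$, the $w$-operation, or the $t$-operation. The $*$-class semigroup of $R$ is the semigroup of nonzero fractional $*$-ideals, under $*$-multiplication, taken modulo principal ideals. A commutative semigroup is Clifford if each element $a$ satisfies $a=a^2x$ for some $x$, and Boolean if each element is idempotent. The domain $R$ is Clifford (resp., Boole) $*$-regular if its $*$-class semigroup is Clifford (resp., Boolean). The symbol $d$ is omitted from these terms.

In 1996, Bazzoni and Salce showed that valuation domains are Clifford regular \cite{BS}. In 2001, Bazzoni identified the integrally closed Clifford regular domains as the Pr\"ufer domains of finite character \cite{Ba1}. Kabbaj and Mimouni then proved that ``{\em a PVMD is Clifford $t$-regular if and only if it is a Krull-type domain},'' that is, has finite $t$-character \cite[Theorem 3.2]{KM}. They conjectured the same for pseudo-integrally closed domains, and Halter-Koch confirmed this \cite{HK}.

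Beyond the integrally closed case, the known results are partial. Clifford regular domains are finitely stable \cite{Ba1} and have finite character \cite{Ba2}. Gabelli and Picozza proved that Clifford $w$-regular domains have finite $t$-character \cite[Theorem 5.2]{GP1}. They left open whether a domain of finite ($t$-)character which is ($t$-)locally Clifford regular must be Clifford ($w$-)regular. They proved this when the domain is integrally closed, and when each nonzero ($t$-)prime lies in a single ($t$-)maximal ideal; see \cite[Section 5]{GP1} and \cite[Section 3]{GP2}. For Clifford $t$-regularity they obtained a local-global principle in a class containing the domains of $t$-dimension one. Local one-dimensional Clifford regular domains were studied by Zanardo \cite{Za}, and the $v$-class semigroups of strictly closed domains by Isobe \cite{Is}.

Section~\ref{s2} settles the local-global question affirmatively. The point is to glue the semigroup inverses of the localizations of an ideal. These are unique, and therefore compatible with one another.

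Section~\ref{s3} removes the PVMD hypothesis from the $w$-form of the Kabbaj--Mimouni theorem. Its main result (Theorem~\ref{main}) states that {\em a domain is Clifford $w$-regular if and only if it has finite $t$-character and, for each $t$-maximal ideal $M$, the ring $A=R_M$ is finitely stable and each element of $A'/A$ is annihilated by a power of $M$}. Here $A'$ is the integral closure. The same statement with maximal ideals describes all Clifford regular domains. It follows that Clifford regularity passes to every overring.

Section~\ref{s4} treats the $t$-operation. The PVMDs are exactly the integrally closed UMT-domains, and we show that integral closedness can be dropped (Theorem~\ref{umt}): {\em a UMT-domain is Clifford $t$-regular if and only if it has finite $t$-character and its localizations at $t$-maximal ideals are Clifford $t$-regular}.

Section~\ref{s5} shows that the UMT hypothesis cannot be dropped from either implication, even if integral closedness is restored. Thus the hypothesis-free extension of the Kabbaj--Mimouni theorem is true for $w$ and false for $t$. We do not classify the local Clifford $t$-regular domains.

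\section{\bf Basic results on regularity}\label{s2}

Throughout, $R$ is a domain with quotient field $K\neq R$. Local rings need not be Noetherian. For a nonzero fractional ideal $I$, set $I^{-1}=(R:I)$, $I_v=(I^{-1})^{-1}$, and $I_t=\bigcup F_v$, where $F$ runs over the nonzero finitely generated subideals of $I$. Let $\Max_t(R)$ be the set of $t$-maximal ideals, and set $I_w=\bigcap_{M\in\Max_t(R)}IR_M$. Put $\Max_d(R)=\Max(R)$ and $\Max_w(R)=\Max_t(R)$. We say that $R$ has finite $*$-character if each nonzero element lies in only finitely many members of $\Max_*(R)$. Recall that $R=\bigcap_{M\in \Max_*(R)}R_M$.

We write $F_*(R)$ for the semigroup of nonzero fractional $*$-ideals. If $D$ is a ring of fractions of $R$, then $(ID)_t$ and $(ID)_v$ are computed in $D$. We use the following facts.

\begin{itemize}
\item {\tt Fact 1.} $R$ is Clifford $*$-regular if and only if $F_*(R)$ is Clifford, if and only if $I_*=(I^2(I_*:I^2))_*$ for all $I$ \cite[Lemma 2.1]{KM}, \cite[Lemma 1.2]{GP1}.

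\item {\tt Fact 2.} For a multiplicative set $S$, we have $I_t\subseteq (IR_S)_t$ \cite[Lemma 2.6]{KM}. Hence $I\mapsto (IR_S)_t$ is a homomorphism $F_t(R)\to F_t(R_S)$, and $t$-ideals of $R_S$ contract to $t$-ideals of $R$. If $R$ is Clifford $t$-regular, then so are $R_S$ and $(I_v:I_v)$ \cite[Proposition 2.5]{KM}.

\item {\tt Fact 3.} If $R$ has finite $t$-character, then $I_t=\bigcap_{M\in\Max_t(R)}(IR_M)_t$. Indeed, let $x$ lie in the intersection and let $0\ne a\in I$. Then $x\in aR_M$ for almost all $M$. So a single finitely generated $F\subseteq I$ satisfies $x\in (FR_M)_v$ for all $M$, and then $xF^{-1}\subseteq\bigcap R_M=R$. The other inclusion is Fact 2.
\end{itemize}

The first lemma is standard in semigroup theory.

\begin{lemma}\label{inv}
Let $a$ be an element of a commutative semigroup with $a=a^2x$ for some $x$. There is a unique $y$, called the inverse of $a$, such that $a^2y=a$ and $ay^2=y$. Homomorphisms preserve inverses.
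\end{lemma}

\begin{proof}
Take $y=ax^2$. If $y'$ is another solution, then $ay=a^2y'y=ay'$, so $y=ay^2=ayy'=ay'^2=y'$. The last assertion follows from uniqueness.
\end{proof}

\begin{lemma}\label{glue}
Let $R$ have finite $*$-character. For each $M\in\Max_*(R)$, let $Y_M$ be an $R_M$-submodule of $K$. Assume that $Y_M=R_M$ for almost all $M$, and that $Y_MR_N=Y_NR_M$ for all $M,N$. Then $Y=\bigcap_N Y_N$ satisfies $YR_M=Y_M$ for all $M$.
\end{lemma}

\begin{proof}
Let $y\in Y_M$. For almost all $N$, we have $y\in R_N=Y_N$. For each remaining $N$, we have $y\in Y_MR_N=Y_NR_M$, so $s_Ny\in Y_N$ for some $s_N\in R\setminus M$. The product $s$ of these $s_N$ satisfies $sy\in Y$. Thus $Y_M\subseteq YR_M$, and the reverse inclusion is clear.
\end{proof}

\begin{proposition}\label{lg}
Let $*\in\{d,w\}$. If $R$ has finite $*$-character and $R_M$ is Clifford regular for each $M\in\Max_*(R)$, then $R$ is Clifford $*$-regular.
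\end{proposition}

\begin{proof}
Let $I\subseteq R$ be a nonzero ideal and let $Y_M$ be the inverse of $IR_M$ in $F_d(R_M)$. If $I\not\subseteq M$, then $Y_M=R_M$. Both $Y_MR_N$ and $Y_NR_M$ are the inverse of $IR_MR_N$ in $F_d(R_MR_N)$, so they are equal. Lemma~\ref{glue} yields $Y$ with $I^2YR_M=IR_M$ for all $M$. Then $I^2Y\subseteq R$, so $Y$ is a fractional ideal, and $(I^2Y)_*=I_*$.
\end{proof}

Since valuation domains are Clifford regular \cite{BS}, this recovers the fact that semilocal Pr\"ufer domains are Clifford regular.

\section{\bf Clifford regularity and Clifford $w$-regularity}\label{s3}

A domain is finitely stable if each nonzero finitely generated ideal $F$ is invertible over $(F:F)$. By a theorem of Olberding (\cite[Corollary 5.11]{Ol}; see also \cite[Theorem 1.1]{GR}), a local domain is finitely stable if and only if it satisfies conditions (a) and (b) below.

\begin{thm}\label{main}
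Let $R$ be any domain and let $*\in\{d,w\}$. The following statements are equivalent:\\
{\rm (i)} $R$ is Clifford $*$-regular;\\
{\rm (ii)} $R$ has finite $*$-character and $R_M$ is Clifford regular for each $M\in\Max_*(R)$;\\
{\rm (iii)} $R$ has finite $*$-character and, for each $M\in\Max_*(R)$, the ring $A=R_M$ satisfies:
\begin{itemize}
\item[(a)] $A'$ is a Pr\"ufer domain with at most two maximal ideals;
\item[(b)] $xy\in A+Ax+Ay$ for all $x,y\in A'$;
\item[(c)] for each $b\in A'$ there is $n\geq1$ with $M^nb\subseteq A$.
\end{itemize}
\end{thm}

The proof needs four local results. In them, $(A,M)$ is a local domain with quotient field $K\neq A$, and $B=A'$. We denote by $N_i$ the maximal ideals of $B$, and set $J=\bigcap N_i$ and $V_i=B_{N_i}$. Under (b), every $A$-module between $A$ and $B$ is a ring. Computations of the following kind are familiar from the theory of quadratic extensions \cite{Ol}.

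\begin{lemma}\label{quad}
Assume {\rm (a)} and {\rm (b)}. Then:\\
{\rm (1)} If $I$ is an $A$-submodule of $K$, $0\neq z\in I$, and $x,y\in I\cap zB$, then $xy/z\in I$.\\
{\rm (2)} $xy\in M+Mx+My$ for all $x,y\in J$. In particular, $J^2\subseteq MB$.\\
{\rm (3)} If $B$ has two maximal ideals and $e\in B$ lies in exactly one of them, then $B=A+Ae$.
\end{lemma}

\begin{proof}
(1) Apply (b) to $x/z$ and $y/z$, and multiply by $z$.

(2) Let $S$ be the ring $A+Ax+Ay$. In the finite-dimensional $A/M$-algebra $S/MS$, the images $\bar x,\bar y$ are nilpotent. By (b), each generates a subalgebra of dimension at most two, so $\bar x^2=\bar y^2=0$. Write $\bar x\bar y=\alpha+\beta\bar x+\gamma\bar y$ with scalars $\alpha,\beta,\gamma$. Nilpotence gives $\alpha=0$. Multiplying by $\bar y$ and by $\bar x$ gives $\beta\bar x\bar y=\gamma\bar x\bar y=0$. So either $\bar x\bar y=0$ or $\beta=\gamma=0$, and in both cases $xy\in MS$.

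(3) Say $e\in N_1\setminus N_2$, and write $e^2=a+be$ with $a,b\in A$. Then $a\in N_1\cap A=M$, so $e\equiv b\pmod{N_2}$. Every nonzero class modulo $N_2$ contains an element of $N_1$, so this shows that $B/N_2=A/M$. By symmetry $B/N_1=A/M$. Hence $B=A+Ae+J$.

Let $y\in J$. As above, $(e+y)^2=a'+b'(e+y)$ with $a',b'\in A$ and $b'\equiv e\pmod{N_2}$; in particular $b'$ is a unit. By (2), $y^2=a''+b''y$ with $a'',b''\in M$. Therefore
\[(2e+b''-b')\,y=a'+b'e-e^2-a''\in A+Ae.\]
The factor $2e+b''-b'$ is congruent to $-b'$ modulo $N_1$ and to $e$ modulo $N_2$. It is thus a unit of $B$, hence of the subring $A+Ae$, over which $B$ is integral. So $y\in A+Ae$.
\end{proof}

\begin{lemma}\label{tri}
Assume {\rm (a)} and {\rm (b)}, and let $I$ be a nonzero $A$-submodule of $K$. At least one of the following holds:\\
$(\alpha)$ $IB=zB$ and $I^2=zI$ for some $z\in I$;\\
$(\beta)$ $I=IB$;\\
$(\gamma)$ $IB=IJ$.\\
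If $I$ is finitely generated, then $(\alpha)$ holds. If $(\gamma)$ holds, then $IB=IM^nB$ for all $n\geq 1$.
\end{lemma}

\begin{proof}
If $IV_i$ is cyclic over $V_i$, the elements of $I$ that do not generate it form a proper subgroup of $I$. Recall that no group is the union of two proper subgroups.

{\bf Case 1:} every $IV_i$ is cyclic. This includes the finitely generated case. Some $z\in I$ generates every $IV_i$, so $IB=zB$. Then $z^{-1}I$ lies between $A$ and $B$, so it is a ring. This gives $(\alpha)$.

{\bf Case 2:} $IV_2$ is cyclic and $IV_1$ is not. Let $x\in I$ generate $IV_2$. As $I\cap xV_1$ is a proper subgroup of $I$, there is a generator $z\in I$ of $IV_2$ outside $xV_1$. Then $x/z\in N_1\setminus N_2$. By Lemma~\ref{quad}(3), $xB\subseteq zB=Az+Ax\subseteq I$. These elements $x$ form the complement of a proper subgroup, so they generate $I$. This gives $(\beta)$.

{\bf Case 3:} no $IV_i$ is cyclic. Then $IV_i=IN_iV_i$ for each $i$, which is $(\gamma)$.

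Finally, $(\gamma)$ and Lemma~\ref{quad}(2) give $IB=IJ^2\subseteq IMB$. So $IB=IMB$, and the last assertion follows by induction.
\end{proof}

\begin{proposition}\label{nec}
If $A$ is Clifford regular, then it satisfies {\rm (a)}, {\rm (b)} and {\rm (c)}.
\end{proposition}

\begin{proof}
Let $F$ be a nonzero finitely generated ideal. The ideal $F(F:F^2)$ of $(F:F)$ multiplies $F$ onto $F$, so it is the unit ideal by the determinant trick. Thus $A$ is finitely stable, as shown in \cite{Ba1}, and (a) and (b) hold. To prove (c), apply Lemma~\ref{tri} to $M$. In case $(\beta)$, we have $MB\subseteq A$ and there is nothing to prove.

Assume $(\gamma)$, so that $MB$ is idempotent. We claim that $MB=M$. Let $c\in MB$, and set $H=M+Ac$ and $T=H(H:H^2)$. Regularity gives $H=HT$. Since $HB=MB$ is idempotent,
\[T\subseteq (H:H^2)HB=(H:H^2)H^2B\subseteq HB\subseteq J.\]
By Lemma~\ref{quad}(2), $T^2\subseteq M+MT$. Hence $H=HT^2\subseteq MH+MHT=MH$. So $c\in M+Mc$, which forces $c\in M$. This proves the claim, and (c) follows.

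Assume $(\alpha)$, so that $MB=mB$ with $m\in M$. Fix $b\in B$ and let $C=(A:_Ab)$, a nonzero ideal. Suppose that $C\subseteq P$ for some prime $P\neq M$, and pick $0\neq p\in P$.

We first show that $p\in sB$ for every $s\in A\setminus P$. Some maximal ideal of $B$, say $N_1$, contains a prime lying over $P$. Then $p/s\in N_1V_1$. If $p/s\notin B$, there is a second maximal ideal $N_2$ and $s/p\in N_2V_2$. In that case $p/(p+s)\in N_1\setminus N_2$, and Lemma~\ref{quad}(3) gives $(p+s)B\subseteq A$. So $p+s\in C\subseteq P$, which is absurd.

Lemma~\ref{quad}(1) now gives $p^2A_P\subseteq A$. Thus $I=A_P+Ab$ is a fractional ideal of $A$. By (b), $I^2=A_P+A_Pb$ is an $A_P$-module. Hence so is $I=I^2(I:I^2)$. Take $s\in M\setminus P$ and write $b/s=r'+rb$ with $r'\in A_P$ and $r\in A$. Then $(1-rs)b\in A_P$, so $b\in A_P$. This contradicts $C\subseteq P$.

Consequently $m^nb\in A$ for some $n$. For $x\in M^n\subseteq m^nB$, Lemma~\ref{quad}(1) gives $xb=x(m^nb)/m^n\in A$. So (c) holds.
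\end{proof}

\begin{proposition}\label{suf}
Assume {\rm (a)}, {\rm (b)} and {\rm (c)}. Then each nonzero $A$-submodule $I$ of $K$ either is a $B$-module or satisfies $I^2=zI$ for some $z\in I$. Every overring of $A$, including $A$ itself, is Clifford regular.
\end{proposition}

\begin{proof}
By Lemma~\ref{tri}, for the first assertion we may assume that $IB=IM^nB$ for all $n$. Let $x\in I$ and $b\in B$, and choose $n$ with $M^nb\subseteq A$. There are nonzero finitely generated submodules $F\subseteq I$ and $F'\subseteq M^n$ with $x\in FF'B$. By Lemma~\ref{tri}, $FB=zB$ and $F'B=aB$ for some $z\in I$ and $a\in M^n$. Since $ab\in A$, the elements $x$, $abz$ and $az$ all lie in $I\cap azB$. Lemma~\ref{quad}(1) gives
\[xb=\frac{x\cdot abz}{az}\in I.\]
So $I$ is a $B$-module.

Now let $I$ be a nonzero ideal of an overring $D$ of $A$. If $I^2=zI$, then $I=I^2(I:I^2)$. Otherwise $I$ is an ideal of $DB$. This overring of $B$ is a semilocal Pr\"ufer domain, hence Clifford regular, and again $I=I^2(I:I^2)$.
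\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) $\Longrightarrow$ (ii) The map $I\mapsto IR_M$ is a surjective homomorphism $F_*(R)\to F_d(R_M)$, so $R_M$ is Clifford regular. Finite $*$-character is \cite[Theorem 4.7]{Ba2} for $*=d$, and \cite[Theorem 5.2]{GP1} for $*=w$.

(ii) $\Longrightarrow$ (i) This is Proposition~\ref{lg}.

(ii) $\Longleftrightarrow$ (iii) This follows from Propositions~\ref{nec} and~\ref{suf}.
\end{proof}

In a PVMD we have $t=w$, and (a), (b), (c) hold trivially because $A=A'$ is a valuation domain. So \cite[Theorem 3.2]{KM} is a special case of Theorem~\ref{main}. More generally, the theorem characterizes Clifford $t$-regularity in every domain with $t=w$.

The next result was known for flat, fractional, and Noetherian overrings; see \cite[Section 2]{GP1}.

\begin{corollary}
Every overring $D$ of a Clifford regular domain $R$ is Clifford regular.
\end{corollary}

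\begin{proof}
Each localization of $D$ at a maximal ideal is an overring of some $R_M$, so it is Clifford regular by Proposition~\ref{suf}. By Theorem~\ref{main}, $R'$ is a Pr\"ufer domain of finite character. Distinct maximal ideals of its overring $D'$ contract to incomparable primes of $R'$, and incomparable primes of a Pr\"ufer domain are comaximal. Hence $D'$ has finite character, and so does $D$. Apply Proposition~\ref{lg}.
\end{proof}

\section{\bf Clifford $t$-regularity}\label{s4}

A domain is quasi-Pr\"ufer if its integral closure is Pr\"ufer. Equivalently, each element of its quotient field is a root of a polynomial whose coefficients generate the unit ideal \cite{GH}. This property passes to overrings. A domain $R$ is a UMT-domain if the uppers to zero in $R[X]$ are $t$-maximal. By \cite[Theorem 1.5]{FGH}, this holds if and only if $R_M$ is quasi-Pr\"ufer for each $M\in\Max_t(R)$.

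\begin{thm}\label{umt}
A UMT-domain $R$ is Clifford $t$-regular if and only if it has finite $t$-character and $R_M$ is Clifford $t$-regular for each $M\in\Max_t(R)$.
\end{thm}

In a PVMD each $R_M$ is a valuation domain, so this also contains \cite[Theorem 3.2]{KM}. The main obstacle is that $t$-ideals need not extend to $t$-ideals in rings of fractions. Lemma~\ref{ext} removes it. Parts (1) and (2) of the next lemma are essentially known \cite{ES,FGH}.

\begin{lemma}\label{pre}
Let $(A,M)$ be a local quasi-Pr\"ufer domain, not a field, and let $F$ be a nonzero finitely generated fractional ideal. Then:\\
{\rm (1)} $F^{k+n}=cF^k$ for some $k,n\geq1$ and $c\in F^n$.\\
{\rm (2)} $M$ is a $t$-ideal.\\
{\rm (3)} If $(F^2Y)_t=F_t$, then $1\in(FY)_t$.
\end{lemma}

\begin{proof}
(1) The graded $A/M$-algebra $\Phi=\bigoplus_{j\geq0}F^j/MF^j$ is generated by the images of finitely many generators of $F$. The quotient of any two of these generators is a root of a polynomial with a unit coefficient. So their images are algebraically dependent, and $\dim\Phi\leq1$. Hence there are $n\geq 1$ and $c\in F^n$ such that $\Phi/\bar c\,\Phi$ is finite-dimensional. For large $k$ we get $F^{k+n}=cF^k+MF^{k+n}$, and Nakayama's lemma applies.

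(2) If $F\subseteq M$ and $F_v=A$, then (1) gives $A=cA$ with $c\in M$, which is absurd. So $F\subseteq M$ implies $F_v\subseteq M$.

(3) The $t$-ideal $(FY)_t$ is idempotent. Multiplying (1) by $Y^k$ gives $(F^n)_t=c(FY)_t$. Since $c\in F^n$, the assertion follows.
\end{proof}

The next proof adapts a device used in \cite{Ba1,KM,GP1}, namely summing the inverses of infinitely many comaximal ideals. For the existence of such ideals, compare \cite{FPT}.

\begin{proposition}\label{fc}
A Clifford $t$-regular UMT-domain $R$ has finite $t$-character.
\end{proposition}

\begin{proof}
Suppose that the set $\Sigma$ of $t$-maximal ideals containing some $x\ne0$ is infinite. The sets $\{M\in\Sigma\mid F\subseteq M\}$, for finitely generated ideals $F\ni x$, form a basis of a topology on $\Sigma$. It is Hausdorff, since distinct $M,N\in\Sigma$ contain such ideals $F,F'$ with $(F+F')_t=R$. An infinite Hausdorff space has infinitely many pairwise disjoint nonempty open sets. So there are finitely generated ideals $F_n\ni x$ and $M_n\in\Sigma$, for $n\geq1$, such that $F_j\subseteq M_n$ if and only if $j=n$.

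Set $Y_n=((F_n)_t:F_n^2)$. Then $R\subseteq Y_n$ and $x^2Y_n\subseteq F_n^2Y_n\subseteq R$. Hence $I=\sum_nY_n$ is a fractional ideal, and $Y_jR_{M_n}=R_{M_n}$ for $j\neq n$. Choose $Z$ with $(I^2Z)_t=I_t$. Since $1\in I$, there is $r$ such that
\[1\in\big((Y_1+\dots+Y_r)^2Z\big)_t.\]
Fix $n>r$ and put $D=R_{M_n}$. Let $f,y,\zeta\in F_t(D)$ be the $t$-closures of $F_nD$, $Y_nD=ID$, and $ZD$. By Fact 2, we have $1\in\zeta$, and the relations $\zeta y^2=y$ and $f^2y=f$ hold in $F_t(D)$. By Lemma~\ref{pre}(3), $1\in fy$. Therefore
\[1\in\zeta(fy)^2=f^2y=f.\]
But $f\subseteq M_nD$ by Lemma~\ref{pre}(2), a contradiction.
\end{proof}

\begin{lemma}\label{dense}
Let $E$ be a quasi-Pr\"ufer Clifford $t$-regular domain and let $T$ be a nonzero ideal with $(E:T)=E$. Then $(E_S:T)=E_S$ for every multiplicative subset $S$ of $E$.
\end{lemma}

\begin{proof}
We claim that every prime $Q\supseteq T$ is maximal. Otherwise, choose a maximal ideal $N\supsetneq Q$ and $s\in N\setminus Q$, and set $H=Q+sE$. Then $(E:H)=E$, so $(H_t:H^2)\subseteq(E:H^2)=E$. By regularity, $H\subseteq(H^2)_t\subseteq(Q+s^2E)_t$. Put $D=E_N$. By Fact 2, there is a finitely generated ideal $F$ of $D$ with
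\[s^2\in F\subseteq QD+s^2D\quad\text{and}\quad s\in F_v,\]
closures now being taken in $D$. Take $k,n,c$ as in Lemma~\ref{pre}(1). Since $s^{2n-1}=s(s^2)^{n-1}\in(F^n)_v$, the element $s^{2n-1}/c$ multiplies $(F^k)_v$ into itself. As $s^{2k}\in F^k$, we get for all $j\geq 1$
\[s^{(2n-1)j+2k}\in c^jD\subseteq QD+s^{2nj}D.\]
For $j=2k+1$, the exponent on the left is $2nj-1$. This is impossible, because $s$ is a nonzero nonunit of the domain $D/QD$. The claim is proved.

Now let $aT\subseteq E_S$ and suppose that $a\notin E_S$. Then $C=(E:_Ea)$ lies in a prime $Q$ disjoint from $S$. Every prime that contains $C$ and misses $S$ contains $T$, so it is maximal. Thus $Q$ is both maximal and minimal over $C$.

The domain $E$ is UMT, and its maximal ideals are $t$-ideals by Lemma~\ref{pre}(2) and Fact 2. By Proposition~\ref{fc}, only finitely many other maximal ideals $N_1,\dots,N_r$ contain $C$. No prime inside $Q\cap N_i$ contains $C$, so $C$ meets the multiplicative set $(E\setminus Q)(E\setminus N_i)$. Hence $s_ia\in E_{N_i}$ for some $s_i\in E\setminus Q$.

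Let $b=s_1\cdots s_ra$. Then $b\in E_N$ for every maximal ideal $N\neq Q$, and $bT\subseteq E_S\subseteq E_Q$. So $bT\subseteq E$, and therefore $b\in E$. This gives $s_1\cdots s_r\in C\subseteq Q$, a contradiction.
\end{proof}

\begin{lemma}\label{ext}
Let $A$ be a local quasi-Pr\"ufer Clifford $t$-regular domain and let $S$ be a multiplicative subset of $A$. If $I$ is a fractional $t$-ideal of $A$, then $IA_S$ is a fractional $t$-ideal of $A_S$.
\end{lemma}

\begin{proof}
It suffices to prove that $(FA_S)_v\subseteq F_vA_S$ for each nonzero finitely generated fractional ideal $F$ of $A$. All other closures in this proof are taken in $A$. Since $F$ is finitely generated, there is a finitely generated $Y$ with $(F^2Y)_t=F_v$. Set
\[U=F^{-1},\qquad E=(F_v:F_v)=(A:FU)=(U:U),\qquad T=U(U:U^2).\]
The ring $E$ is quasi-Pr\"ufer, and it is Clifford $t$-regular by Fact 2. Moreover $FY\subseteq E$, and $T$ is an ideal of $E$. Regularity of $U$ gives $(UT)_t=U$, whence $(E:T)=(U:UT)=(U:U)=E$.

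Let $0\neq\xi\in(FA_S)_v$, so that $\xi U\subseteq A_S$. Then $\xi YUF\subseteq\xi U\subseteq A_S$, and so $\xi YU\subseteq(A_S:F)=UA_S$. Multiplying by $(U:U^2)$ gives $\xi YT\subseteq TA_S\subseteq E_S$. By Lemma~\ref{dense}, $\xi Y\subseteq E_S$. Since $Y$ is finitely generated, $s\xi Y\subseteq E$ for some $s\in S$. Finally, Lemma~\ref{pre}(3) gives
\[s\xi\in(s\xi YF)_t\subseteq(EF)_t=F_v.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{umt}]
Necessity follows from Proposition~\ref{fc} and Fact 2. For sufficiency, let $I\subseteq R$ be a nonzero ideal. For $M\in\Max_t(R)$, let $Y_M$ be the inverse of $(IR_M)_t$ in $F_t(R_M)$. Then $Y_M=R_M$ whenever $I\not\subseteq M$.

The ring $D=R_MR_N$ is a ring of fractions of both $R_M$ and $R_N$. By Lemma~\ref{ext}, $Y_MD$ and $Y_ND$ are $t$-ideals of $D$. By Fact 2 and Lemma~\ref{inv}, each is the inverse of $(ID)_t$ in $F_t(D)$. Hence $Y_MR_N=Y_NR_M$.

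Lemma~\ref{glue} provides $Y$ with $YR_M=Y_M$ for all $M$. Then $(I^2YR_M)_t=(IR_M)_t$ for all $M$. In particular $I^2Y\subseteq R$, so $Y$ is a fractional ideal. By Fact 3, $(I^2Y)_t=I_t$.
\end{proof}

\section{\bf Examples}\label{s5}

We begin with two simple examples concerning the scope of Theorems~\ref{main} and~\ref{umt}.

\begin{example}
(1) Condition (c) does not follow from (a) and (b). Let $V$ be a rank-one DVR with quotient field $L$, and let $A=V+X^2L[[X]]$. Then $A'=V+XL[[X]]$ is a valuation domain, and (b) holds because $(XL[[X]])^2\subseteq A$. No nonzero element of $V$ multiplies $X$ into $A$, so (c) fails.

(2) The domains of Theorem~\ref{umt} need not be Clifford $w$-regular. The pseudo-valuation domain $\mathbb Q+X\mathbb Q(\sqrt[3]2)[[X]]$ is UMT, and it is Clifford $t$-regular by \cite[Theorem 2.7]{KM}. It violates (b) with $x=y=\sqrt[3]2$.
\end{example}

The remaining examples are monoid algebras over an arbitrary field $k$. Let $\Lambda$ be a set of indeterminates, $u$ a further indeterminate, and $G$ the free abelian multiplicative group on $\Lambda\cup\{u\}$. We call the elements of $G$ monomials. Set
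\[\widehat H=\{m\in G\mid \deg_xm\geq0\text{ for all }x\in\Lambda\}.\]
Divisibility refers to $\widehat H$. The support of $m\in\widehat H$ is the set of those $x\in\Lambda$ that divide $m$.

Let $H\subseteq\widehat H$ be a submonoid with quotient group $G$. Assume that $H$ is root closed, that is, $m^n\in H$ with $n\geq1$ implies $m\in H$. Then $R=k[H]$ is integrally closed \cite[\S12]{Gi}. For $F\subseteq G$, the module $(R:F)$ is spanned by $(H:F)=\{m\in G\mid mF\subseteq H\}$. Consequently, the $t$-closure of a monomial fractional ideal is spanned by monomials. Part (1) below is of a well-known type; compare \cite{AA}.

\begin{lemma}\label{mon}
With this notation:\\
{\rm (1)} Each nonzero integral $t$-ideal of $R$ has the form $f(WR)_t$ with $f\in k[G]$ and $W\subseteq H$.\\
{\rm (2)} Assume that membership of $m\in\widehat H$ in $H$ depends only on the support of $m$ and on whether $\deg_um=0$. Then $R$ is Clifford $t$-regular.\\
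{\rm (3)} If it depends only on the support, then $R$ is Boole $t$-regular.
\end{lemma}

\begin{proof}
(1) Let $I$ be such an ideal and let $f$ be its gcd in the UFD $k[G]$. Then $f^{-1}I$ is the directed union of its finitely generated submodules $F$ with gcd $1$, and for these $F^{-1}\subseteq k[G]$.

Let $g\in F^{-1}$ and $h\in F$ be nonzero. The Newton polytope of $gh\in R$ is the sum of those of $g$ and $h$. So the product of a monomial of $g$ and a monomial of $h$ lies in the convex hull of finitely many points of $H$. By root closure it lies in $H$. Hence every monomial of $h$ belongs to $F_v$.

Thus $f^{-1}I=(WR)_t$, where $W$ is the set of monomials occurring in elements of $f^{-1}I$. Since $(R:W)\neq0$, we may multiply $W$ by a monomial and adjust $f$ so that $W\subseteq H$.

(2) By (1), it suffices to consider a fractional ideal $WR$ with $W\subseteq\widehat H$. After division by a monomial, we may assume that no member of $\Lambda$ divides all elements of $W$. Let $m\mapsto\bar m$ be the automorphism of $G$ that inverts $u$ and fixes $\Lambda$. It preserves $H$, so $\overline WR$ is a fractional ideal.

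The set $W$ is the directed union of its finite subsets $F$ having no common divisor in $\Lambda$. For these, $(H:F)$ and $(H:F^2\overline F)$ lie in $\widehat H$. Let $m\in\widehat H$ and $f_1,f_2,f_3\in F$. Then $mf_1f_2\bar f_3$ has the same support and $u$-degree as $(mf_1)(mf_2)\overline{(mf_3)}$. Also $mf_1^2\bar f_1$ has the same support and $u$-degree as $mf_1$. Hence $(H:F)=(H:F^2\overline F)$, and therefore $(WR)_t=(W^2\overline WR)_t$.

(3) Comparing supports in the same way gives $(H:F)=(H:F^2)$, so $(WR)_t=(W^2R)_t$.
\end{proof}

\begin{example}\label{ex1}
There is an integrally closed Boole (hence Clifford) $t$-regular domain which does not have finite $t$-character.
\end{example}

\begin{proof}
Let $\Lambda=\{x\}\cup\{y_i,z_i\mid i\geq1\}$. Let $H$ consist of those $m\in\widehat H$ such that, for each $i$, if $z_i\mid m$ then $x\mid m$ or $y_i\mid m$. This is a root closed monoid. It contains $x\widehat H$, so its quotient group is $G$. By Lemma~\ref{mon}(3), $R=k[H]$ is Boole $t$-regular.

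The ideal $P_i=R\cap z_i^{-1}R$ is proper and divisorial, and it contains $x$ and $y_i$. If $i\neq j$ and $my_i,my_j\in H$, then $m\in H$. So $(y_i,y_j)_v=R$, and no $t$-maximal ideal contains both $P_i$ and $P_j$. Hence $x$ lies in infinitely many $t$-maximal ideals.
\end{proof}

\begin{example}\label{ex2}
There is an integrally closed domain $R$ of finite $t$-character such that $R_N$ is Clifford $t$-regular for each $N\in\Max_t(R)$, but $R$ is not Clifford $t$-regular.
\end{example}

\begin{proof}
Let $\Lambda=\{p,q,z,z'\}\cup\{x_i,x_i',y_i\mid i\geq1\}$. Let $H$ consist of those $m\in\widehat H$ that satisfy the following five conditions:
\begin{itemize}
\item[(A)] if no $y_i$ divides $m$, then $\deg_um=\deg_pm=\deg_qm=0$;
\item[(B)] if no $x_iy_i$ divides $m$, then $\deg_um=0$;
\item[(B$'$)] if no $x_i'y_i$ divides $m$, then $\deg_um=\deg_pm+\deg_qm$;
\item[(C)] if $z\mid m$, then some $x_i$ or $y_i$ divides $m$;
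\item[(C$'$)] if $z'\mid m$, then some $x_i'$ or $y_i$ divides $m$.
\end{itemize}
Each condition defines a root closed monoid, and $x_ix_i'y_i\widehat H\subseteq H$ for all $i$. So $R=k[H]$ is integrally closed. Consider the involution of $G$ given by
\[u\mapsto u^{-1},\quad p\mapsto up,\quad q\mapsto uq,\quad x_i\leftrightarrow x_i',\quad z\leftrightarrow z',\quad y_i\mapsto y_i.\]
It preserves (A) and exchanges the primed and unprimed conditions. So it induces an automorphism of $R$. This automorphism exchanges the multiplicative sets $S$ and $S'$ generated by the $x_i$ and by the $x_i'$, respectively.

\smallskip
{\bf Claim 1.} {\em $R_S$ and $R_{S'}$ are Clifford $t$-regular.}

Let $H_1\supseteq H$ be defined by (A), (B) and (C) alone. By Lemma~\ref{mon}(2), $k[H_1]$ is Clifford $t$-regular. Let $m\in H_1$. If $y_i\mid m$, then $x_i'm\in H$. If no $y_i$ divides $m$, then $x_1'm\in H$ by (A). Hence $R_{S'}=k[H_1]_{S'}$, which is Clifford $t$-regular by Fact 2. By symmetry, so is $R_S$.

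\smallskip
{\bf Claim 2.} {\em $R$ has finite $t$-character, and each $t$-maximal ideal misses $S$ or $S'$.}

Let $N\in\Max_t(R)$. If $N$ contains no monomial, then by Lemma~\ref{mon}(1) it is the contraction of a principal prime of the UFD $k[G]$. A nonzero element lies in only finitely many such ideals, and they miss both $S$ and $S'$.

Suppose that $N$ contains a monomial. Then the element $f$ of Lemma~\ref{mon}(1) is a unit of $k[G]$, so $N$ is spanned by monomials. The proper divisorial ideal $\mathfrak m=R\cap z^{-1}R$ is spanned by the elements of $H$ divisible by some $x_i$ or $y_i$. By (A) and (C), the other elements of $H$ involve only $z'$ and the $x_i'$. The symmetric statement holds for $\mathfrak m'=R\cap z'^{-1}R$.

If $N$ lay in neither of these ideals, it would contain a monomial $g$ in $z$ and the $x_i$, and a monomial $g'$ in $z'$ and the $x_i'$. Let $mg,mg'\in H$. Then $m\in\widehat H$. Moreover $m$ inherits (A), (B$'$), (C$'$) from $mg$, and (B), (C) from $mg'$. Thus $(g,g')^{-1}=R$, which is absurd. So $N=\mathfrak m$ or $N=\mathfrak m'$. The first misses $S'$ and the second misses $S$. This proves the claim.

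By Claims 1 and 2 and Fact 2, every $R_N$ is Clifford $t$-regular.

\smallskip
{\bf Claim 3.} {\em The fractional ideal $F=pR+qR$ satisfies $(F^2(F_v:F^2))_t\neq F_v$.}

For every $j$, the monomials $x_j'y_j$ and $ux_jy_j$ lie in $F^{-1}$. The fractional ideal $Z=(F_v:F^2)=(R:F^2F^{-1})$ is spanned by monomials. Let $g$ be one of them, and choose $j$ such that $x_j,x_j',y_j$ do not occur in $g$. Then
\[gp^2x_j'y_j,\qquad gq^2x_j'y_j,\qquad gp^2ux_jy_j\]
all belong to $H$. The first two show that $g\in\widehat H$.

Suppose that no $y_i$ divides $g$. Condition (B) for the first monomial gives $\deg_ug=0$. Condition (B$'$) for the third then gives $1=\deg_pg+\deg_qg+2$, which is impossible. So each monomial of $Z$ lies in $\widehat H$ and is divisible by some $y_i$.

Let $Z_0$ be a finite set of monomials of $Z$. For large $n$, the element $s=\prod_{i\leq n}x_ix_i'$ satisfies $sF^2Z_0\subseteq R$. On the other hand, $sp\notin R$ by (A). Hence $p\notin(F^2Z_0)_v$. It follows that $p\notin(F^2Z)_t$, and by Fact 1 the domain $R$ is not Clifford $t$-regular.
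\end{proof}

\end{document}
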